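# AUTOMORPHISMS OF THE ENDOMORPHISM SEMIGROUP OF A FREE ALGEBRA IN AN ARBITRARY VARIETY OF LINEAR ALGEBRAS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $F$ be a free algebra of finite rank $n\ge2$ in an arbitrary variety of linear algebras over an infinite field $K$. We prove that every automorphism of the semigroup $End\,F$ is quasi-inner, and we find all these automorphisms. They come from semi-linear bijections of $F$ which preserve multiplication up to a change $ab\mapsto\alpha ab+\beta ba$, and from one explicit exceptional family. This family is needed only over algebraic extensions of finite fields. The result settles B. Plotkin's problem on $Aut\,End\,F$ for all varieties of linear algebras over infinite fields.

## 1. INTRODUCTION

Fix an infinite field $K$ and a variety $\Theta$ of linear algebras over $K$. Write $F=F(x_1,\dots,x_n)$ for its free algebra of rank $n$, and $\Theta^0$ for the category of its free algebras of finite rank. In universal algebraic geometry, the group $Aut\,\Theta^0$ governs the ways in which two algebras of $\Theta$ can have the same geometry [8]. This led B. Plotkin to ask for a description of $Aut\,\Theta^0$ and of $Aut\,End\,F$ as $\Theta$ varies (see [7], [9, Section 5] and [15]). The second problem is the harder one, since it is not even clear that an automorphism of $End\,F$ is *quasi-inner*, that is, induced by a bijection of $F$.

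Our purpose is to solve this problem with no restriction on the identities of $\Theta$. We allow algebras with or without 1, and with any finite number of bilinear products.

We prove that, for $n\ge2$, every automorphism of $End\,F$ is quasi-inner. If $K$ is not algebraic over a finite field, or if the algebras have 1, or if they are power-associative, then it is induced by a *mutation*. This is a semi-linear bijection which preserves the products up to a linear change. In the remaining case further automorphisms can occur, and we determine them. The same description holds for isomorphisms $End\,F\to End\,F'$ with $F'$ free in another variety (Theorems 4.1 and 4.2). Thus the semigroup determines the field, the rank, and the algebra up to mutation. Finite fields are not treated here.

Earlier work proceeded mostly one variety at a time, starting with Formanek's theorem on free groups [5]. The group $Aut\,End\,F$ was found for polynomial algebras in [2, 4], for free associative algebras in [1], and for free Lie algebras in [6, 15]. Zhitomirski [15] gave general criteria for quasi-innerness. Lipyanski [6] proved it for the homogeneous varieties which are nilpotent or satisfy $x^2=0$, and showed that it can fail over a Dedekind domain. Tsurkov [11, 12, 13] computed $Aut\,\Theta^0$ for a list of classical varieties. To our knowledge, $Aut\,End\,F$ was not known for generic matrix algebras, or for free Jordan, alternative and Poisson algebras of general rank.

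We start from the idea of Belov-Kanel, Berzins and Lipyanski [1], which is to follow the matrix units of $End\,F$ and to show that their images are matrix units in another base. In [1] this base is supplied by Bergman's centralizer theorem [3], which has no counterpart in a general variety. We construct the base in the completion of $F$ instead. The main new step, Proposition 3.4, brings it back to $F$, up to terms which annihilate the whole algebra. The use of linear parts of matrix units is taken from [6], and the use of derived operations from [10, 11, 15].

## 2. MUTATIONS AND EXCEPTIONAL AUTOMORPHISMS OF THE SEMIGROUP $End\,F$

All fields are infinite and all varieties are non-trivial. A linear algebra is a vector space with finitely many bilinear products. A formula containing $a\cdot b$ is meant for each of these products. In a *variety with* 1, the constant 1 is the identity element of one product and is annihilated by the others. Unless stated otherwise, varieties are without 1.

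Since $K$ is infinite, $F$ is graded by multidegree (see [14, Chapter 1]). The span $F^2$ of all products is the sum of the components of degree at least 2. Let $\hat F\in\Theta$ be the completion of $F$ with respect to degree, and let $\hat F_{\ge d}$ be the set of series with no terms of degree less than $d$. The elements of $F\subset\hat F$ will be called *polynomials*.

Denote by $End\,\hat F$ the semigroup of substitutions $x_i\mapsto a_i$ with $a_i\in\hat F$. It contains $End\,F$. Taking linear parts gives a homomorphism $\lambda:End\,\hat F\to M_n(K)$. A substitution $\gamma$ is *unipotent* if $\lambda(\gamma)=I$. In that case it is invertible and preserves the lowest component of every series.

We regard a matrix $A=(a_{ij})$ as the endomorphism $x_j\mapsto\sum_i a_{ij}x_i$. In particular, the matrix units act by $e_{ij}(x_k)=\delta_{jk}x_i$. Let $\mu_a$ send $x_1$ to $a$ and the other generators to 0. Then
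$$\varphi\mu_a=\mu_{\varphi(a)},\qquad \mu_ae_{11}=\mu_a .$$
For a series $u$ in the single variable $x_1$ we write $u(a)=\mu_a(u)$. The map $a\mapsto u(a)$ commutes with all substitutions.

Let $F'$ be a free algebra of a variety $\Theta'$ over a field $K'$.

**Definition 2.1.** (cf. [1]) An isomorphism $\Phi:End\,F\to End\,F'$ is *quasi-inner* if $\Phi(\varphi)=s\varphi s^{-1}$ for some bijection $s:F\to F'$ and all $\varphi$. We then write $\Phi=\Phi_s$.

**Definition 2.2.** A bijection $s:F\to F'$ is a *mutation* if the following conditions hold.

1. It is additive, and $s(ta)=\sigma(t)s(a)$ for a field isomorphism $\sigma:K\to K'$.
2. For each product of $F$ we have $s(a\cdot b)=m(s(a),s(b))$, where $m(x,y)$ is a fixed linear combination of the expressions $x*y$ and $y*x$, with $*$ running over the products of $F'$. The analogous condition holds for $s^{-1}$.

For varieties with 1 we also require $s(1)=1$.

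Conjugation by a mutation is an isomorphism $End\,F\to End\,F'$. The mutations $F\to F$ form a group $Mut\,F$. It contains the semi-linear automorphisms of $F$, which induce the *semi-inner* automorphisms of $End\,F$. It also contains the anti-automorphisms, which induce the *mirror* ones.

We now introduce the exceptional family.

**Definition 2.3.** Let $W=\sum_{d\ge2}w_d$ be a series in one variable, with $w_d$ homogeneous of degree $d$. We call $W$ *admissible* if

(a) $w_d(x)\cdot y=y\cdot w_d(x)=0$ are identities of $\Theta$ for all $d$;

(b) $w_d(x\cdot y)=0$ and $w_d(x+y)=w_d(x)+w_d(y)$ are identities of $\Theta$ for all $d$;

(c) for each $t\in K$, we have $(t^d-t)w_d=0$ for all but finitely many $d$.

We denote by $\zeta_W$ the substitution $x_i\mapsto x_i+W(x_i)$.

**Proposition 2.4.** *Let $W$ be admissible. For $a=\sum t_jx_j+f$, where $t_j\in K$ and $f\in F^2$, put*
$$s_W(a)=a+\sum_j\bigl(t_jW(x_j)-W(t_jx_j)\bigr).$$
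*Then $s_W$ is a ring automorphism of $F$, and*
$$\Phi_W(\varphi)=\zeta_W\varphi\zeta_W^{-1}=s_W\varphi s_W^{-1}$$
*defines an automorphism of $End\,F$. If $W$ is a polynomial, then $\zeta_W\in Aut\,F$.*

*Proof.* By (a), $\zeta_W$ fixes every monomial of degree at least 2, and hence all of $\hat F_{\ge2}$. Therefore $\zeta_W^{-1}=\zeta_{-W}$, which gives the last assertion.

By (b), the map $a\mapsto W(a)$ is additive on $\hat F$ and vanishes on $\hat F_{\ge2}$. So $r(a)=a+W(a)$ is an additive bijection of $\hat F$ with inverse $a\mapsto a-W(a)$. It commutes with all substitutions.

On $F$ we have $s_W=r^{-1}\zeta_W$ and $s_{-W}=r\zeta_W^{-1}$. By (c), both maps take $F$ into $F$, so they are mutually inverse additive bijections of $F$. By (a),
$$s_W(a)\cdot s_W(b)=a\cdot b=s_W(a\cdot b).$$
Since $r$ commutes with substitutions, $\zeta_W\varphi\zeta_W^{-1}$ agrees on $F$ with $s_W\varphi s_W^{-1}$. Hence it belongs to $End\,F$. The inverse of $\Phi_W$ is $\Phi_{-W}$. □

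**Definition 2.5.** The automorphism $\Phi_W$ is *exceptional* if $W$ is not a polynomial. A variety is *ordinary* if it is a variety with 1, or if all its admissible series are polynomials.

**Lemma 2.6.** *A variety is ordinary if $K$ is not algebraic over a finite field. A variety of power-associative algebras with one product is ordinary over any $K$.*

*Proof.* In the first case, apply (c) to a non-zero $t$ which is not a root of unity. In the second case, a non-zero $w_d$ is a multiple of $x^d$. Then (a) gives $x^{d+1}=0$, so all higher components of $W$ vanish. □

## 3. IMAGES OF THE MATRIX UNITS AND THE NORMALIZER OF $End\,F$

In this section $F$ has rank $n\ge2$, the algebra $F'$ has finite rank $n'\ge1$, and $\Phi:End\,F\to End\,F'$ is an isomorphism of semigroups. The generators of both algebras are denoted by $x_i$. For a matrix $A$ and a map $\sigma:K\to K'$, we put $A^\sigma=(\sigma(a_{ij}))$.

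**Lemma 3.1.** *We have $n=n'$. After a linear change of the base of $F'$, there is a field embedding $\sigma:K\to K'$ such that $\lambda\Phi(A)=A^\sigma$ for all $A\in M_n(K)$.*

*Proof.* The isomorphism $\Phi$ preserves the zero of the semigroup. An idempotent $e$ with $\lambda(e)=0$ is zero, because the image of $e=e^k$ has no terms of degree less than $2^k$.

Thus the matrices $E_{ij}=\lambda\Phi(e_{ij})$ satisfy $E_{ij}E_{kl}=\delta_{jk}E_{il}$ and $E_{ii}\ne0$. This gives $n'\ge n$, and by symmetry $n'=n$. Take a non-zero vector $v$ in the image of $E_{11}$. In the base $E_{11}v,\dots,E_{n1}v$ we have $E_{ij}=e_{ij}$.

Since $te_{11}=e_{11}(te_{11})e_{11}$, we can write $\lambda\Phi(te_{11})=\sigma(t)e_{11}$. The map $\sigma$ is multiplicative and preserves 0 and 1. The equalities $e_{1i}Ae_{j1}=a_{ij}e_{11}$ give $\lambda\Phi(A)=A^\sigma$. Applying $\lambda\Phi$ to
$$(e_{11}+e_{12})(te_{11}+t'e_{21})=(t+t')e_{11},$$
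we see that $\sigma$ is additive. □

We keep this base of $F'$. The next lemma provides a base of $\hat F'$ in which the $\Phi(e_{ij})$ are matrix units. Its proof is the classical formal linearization argument.

**Lemma 3.2.** *There is a unipotent $\gamma\in End\,\hat F'$ such that $\gamma^{-1}\Phi(A)\gamma=A^\sigma$ for all $A\in M_n(K)$.*

*Proof.* The endomorphisms $h_t=\Phi(tI)$ commute with one another, and $h_t$ acts on $\hat F'_{\ge d}/\hat F'_{\ge d+1}$ as the scalar $\sigma(t)^d$. Put
$$V=\{y\in\hat F'\mid h_t(y)=\sigma(t)y\ \text{ for all }t\in K\}.$$
We claim that every linear form is the linear part of exactly one element of $V$.

If a non-zero $y\in V$ has lowest component of degree $d\ge2$, then $t^d=t$ for all $t\in K$. This is impossible, which proves uniqueness.

For existence, suppose that $h_t(y)-\sigma(t)y\in\hat F'_{\ge d}$ for all $t$, where $d\ge2$. For $d=2$ this holds for every linear form $y$. Let $c_t$ be the component of degree $d$ of $h_t(y)-\sigma(t)y$. The operators $h_t-\sigma(t)$ and $h_q-\sigma(q)$ commute, so
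$$\sigma(t^d-t)\,c_q=\sigma(q^d-q)\,c_t\qquad(t,q\in K).$$
Choose $q$ with $q^d\ne q$. Then $y-\sigma(q^d-q)^{-1}c_q$ satisfies our assumption with $d+1$ in place of $d$. These successive corrections converge to an element of $V$, and the claim follows.

Let $y_i\in V$ have linear part $x_i$. Each $\Phi(A)$ commutes with all $h_t$ and so preserves $V$. Comparing linear parts, we get $\Phi(A)y_j=\sum_i\sigma(a_{ij})y_i$. It remains to put $\gamma(x_i)=y_i$. □

**Proposition 3.3.** *There is a mutation $s:F\to F'$ with $s(x_i)=x_i$ such that*
$$\Phi(\varphi)=\gamma\,\Phi_s(\varphi)\,\gamma^{-1}\quad\text{for all }\varphi\in End\,F .$$
*In particular, $\gamma(End\,F')\gamma^{-1}=End\,F'$.*

*Proof.* The map $\Psi(\varphi)=\gamma^{-1}\Phi(\varphi)\gamma$ is an injective homomorphism $End\,F\to End\,\hat F'$. Define $s:F\to\hat F'$ by $s(a)=\Psi(\mu_a)(x_1)$. From $\varphi\mu_a=\mu_{\varphi(a)}$ we obtain
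$$s\varphi=\Psi(\varphi)s. \tag{3.1}$$
If $a$ is a linear form, then $\mu_a$ is a matrix. So Lemma 3.2 gives $s(\sum t_jx_j)=\sum\sigma(t_j)x_j$. By (3.1), $\Psi(\varphi)$ is therefore the substitution $x_i\mapsto s(\varphi(x_i))$, and (3.1) takes the form
$$s(f(a_1,\dots,a_n))=s(f)\bigl(s(a_1),\dots,s(a_n)\bigr),\qquad f,a_i\in F. \tag{3.2}$$
Taking $f=x_1+x_2$ and $f=tx_1$, we find that $s$ is additive and $\sigma$-semi-linear. If $s(a)=0$, then $\Psi(\mu_a)$ kills all generators, whence $a=0$. So $s$ is injective.

Let $f$ be homogeneous of multidegree $(d_1,\dots,d_n)$. For $D=diag(t_1,\dots,t_n)$, formula (3.1) gives
$$D^\sigma s(f)=\sigma(t_1)^{d_1}\cdots\sigma(t_n)^{d_n}s(f).$$
As $\sigma(K)$ is infinite, $s(f)$ is homogeneous of the same multidegree. Thus $s$ maps $F$ into $F'$ and respects the gradings. In particular, $m=s(x_1\cdot x_2)$ is bilinear, and (3.2) gives $s(a\cdot b)=m(s(a),s(b))$.

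Now let $b\in F'$ be homogeneous of degree $d$. Since $\Phi$ is onto, $\mu_b=\Phi(\varphi)$ for some $\varphi$. Then
$$s(\varphi(x_1))=\gamma^{-1}\mu_b\gamma(x_1)\equiv b\pmod{\hat F'_{\ge d+1}}.$$
Hence $b$ is the image under $s$ of the component of degree $d$ of $\varphi(x_1)$. So $s$ is onto, and the case $d=1$ shows that $\sigma$ is onto.

For each product $*$ of $F'$ we now have $x_1*x_2=s(m')$ with $m'$ bilinear. By (3.2), $s(m'(a,b))=s(a)*s(b)$. Therefore $s$ is a mutation, and $\Psi=\Phi_s$ by (3.1). The last assertion holds because both $\Phi$ and $\Phi_s$ map onto $End\,F'$. □

It remains to find the unipotent substitutions which normalize the semigroup of polynomial ones.

**Proposition 3.4.** *Let $n\ge2$, and let $\gamma\in End\,\hat F$ be unipotent with $\gamma(End\,F)\gamma^{-1}=End\,F$. Then $\gamma=\zeta_W\alpha$ for an admissible series $W$ and some $\alpha\in Aut\,F$.*

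*Proof.* Consider the subalgebra $N=\gamma(F)$ of $\hat F$. It is invariant under $End\,F$, because $\varphi\gamma=\gamma(\gamma^{-1}\varphi\gamma)$. Since $\gamma$ is unipotent, $N\cap\hat F_{\ge2}=\gamma(F^2)$.

*Step 1.* Put $u=e_{11}\gamma(x_1)$ and $v=e_{11}\gamma^{-1}(x_1)$. These are series in $x_1$ with linear part $x_1$. For $a\in F$ we have
$$u(a)=\mu_a\gamma(x_1)\in N,\qquad v(\gamma(a))=\gamma\mu_a\gamma^{-1}(x_1)\in F .$$
Thus $u(F)\subset N$ and $v(N)\subset F$. Since $N$ is a subalgebra, it follows that
$$v\bigl(u(x_1)\cdot u(x_2)\bigr)\in F. \tag{3.3}$$
Every term of $u(x_1)\cdot u(x_2)$ contains $x_2$. So the non-linear terms of $v$ contribute to (3.3) only terms of degree at least 2 in $x_2$. The part of (3.3) of degree one in $x_2$ is therefore $u(x_1)\cdot x_2$, and this series must be a polynomial. In the same way $x_2\cdot u(x_1)$ is a polynomial.

There are finitely many products. Hence there is $k\ge1$ such that all homogeneous components $u_d$ of $u$ with $d>k$ satisfy the identities (a) of Definition 2.3.

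*Step 2.* Choose distinct non-zero $t_1,\dots,t_k\in K$. By Vandermonde's determinant, there are $c_j\in K$ with $\sum_jc_jt_j^d=\delta_{d1}$ for $1\le d\le k$. Then
$$\sum_jc_ju(t_jx_1)=x_1+W(x_1),\qquad W=\sum_{d>k}w_d,$$
where $w_d$ is a scalar multiple of $u_d$. So $W$ satisfies (a), and
$$a+W(a)\in N\quad\text{for all }a\in F. \tag{3.4}$$
For $a,b\in F$ we get
$$a\cdot b=(a+W(a))\cdot(b+W(b))\in\gamma(F^2).$$
Thus $F^2\subset\gamma(F^2)$. The substitution $\gamma^{-1}$ satisfies the same hypotheses as $\gamma$, so also $F^2\subset\gamma^{-1}(F^2)$. Consequently,
$$N\cap\hat F_{\ge2}=\gamma(F^2)=F^2. \tag{3.5}$$

*Step 3.* By (3.4) and (3.5), the series
$$W(tx_1)-tW(x_1),\qquad W(x_1+x_2)-W(x_1)-W(x_2),\qquad W(x_1\cdot x_2)$$
belong to $N$. They have no linear terms, so by (3.5) they are polynomials. The first of them gives condition (c). The other two give the identities (b) for all but finitely many $d$.

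Delete from $W$ the finitely many components which violate (b). Formula (3.4) remains true, because $w_d(a)\in F^2\subset N$. Now $W$ is admissible, and (3.4) and (3.5) give
$$\gamma(F)=N=\sum_iK\bigl(x_i+W(x_i)\bigr)+F^2=\zeta_W(F).$$
Hence $\alpha=\zeta_W^{-1}\gamma$ maps $F$ bijectively onto $F$. □

## 4. STRUCTURE OF THE GROUPS $Aut\,End\,F$ AND $Aut\,\Theta^0$ FOR AN ARBITRARY VARIETY

We can now prove the main results.

**Theorem 4.1.** *Let $F$ and $F'$ be free algebras of finite ranks $n\ge2$ and $n'\ge1$ in varieties of linear algebras without 1 over infinite fields. Let $\Phi:End\,F\to End\,F'$ be an isomorphism. Then $n=n'$ and*
$$\Phi=\Phi_W\Phi_s,$$
*where $s:F\to F'$ is a mutation taking the base of $F$ to a base of $F'$, and $W$ is an admissible series for $\Theta'$. In particular, $\Phi$ is quasi-inner. If $\Theta'$ is ordinary, one can take $W=0$.*

*Proof.* By Lemma 3.1 and Proposition 3.3, $n=n'$ and $\Phi(\varphi)=\gamma\Phi_{s_1}(\varphi)\gamma^{-1}$. Here $s_1$ is a mutation taking base to base, and $\gamma$ is a unipotent substitution normalizing $End\,F'$. Unipotence does not depend on the base, so we may apply Proposition 3.4 in the original base of $F'$. We get $\gamma=\zeta_W\alpha$, and we put $s=\alpha s_1$.

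By Proposition 2.4, $\Phi$ is induced by the bijection $s_Ws$. If $W$ is a polynomial, then $\zeta_W\in Aut\,F'$, and $\Phi$ is induced by the mutation $\zeta_Ws$. □

**Theorem 4.2.** *Let $F$ and $F'$ be free algebras of finite ranks $n\ge2$ and $n'\ge1$ in varieties with 1 over infinite fields. If $\Phi:End\,F\to End\,F'$ is an isomorphism, then $n=n'$ and $\Phi$ is induced by a mutation.*

*Proof.* Write $F=K\oplus F_+$, where $F_+$ is the sum of the components of positive degree. As an algebra without 1, $F_+$ is generated by the $x_i$, and every map of these generators into $F_+$ extends to an endomorphism. So $F_+$ is free of rank $n$ in the variety it generates. Let $\varepsilon\in End\,F$ send all $x_i$ to 0. Then
$$End\,F_+=\{\varphi\in End\,F\mid\varepsilon\varphi=\varepsilon\}.$$

The endomorphisms with image $K$ are exactly those $\psi$ for which $\varphi\psi=\psi$ for all $\varphi$. Hence $\Phi(\varepsilon)$ sends each $x_i$ to a scalar $c_i$. Passing to the base $x_i-c_i$ of $F'$, we may assume that $\Phi(\varepsilon)=\varepsilon$. Then $\Phi$ maps $End\,F_+$ onto $End\,F'_+$.

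An admissible series for $F'_+$ is zero, as one sees by substituting $x_2=1$ in $w_d(x_1)\cdot x_2=0$. By Theorem 4.1, $n=n'$, and the restriction of $\Phi$ is induced by a mutation $s_0:F_+\to F'_+$ taking base to base. After another change of base in $F'$, we have $s_0(x_i)=x_i$ and so $\Phi(e_{11})=e_{11}$.

The solutions of $\varphi e_{11}=\varphi$ are exactly the $\mu_a$. Thus $\Phi(\mu_a)=\mu_{s(a)}$ defines a bijection $s:F\to F'$. It extends $s_0$ and satisfies $s\varphi=\Phi(\varphi)s$. Hence (3.2) holds for all $a_i\in F$. Applying it to linear and bilinear $f\in F_+$, we see that $s$ inherits conditions 1 and 2 of Definition 2.2 from $s_0$.

Finally, $s(1)$ is non-zero and fixed by $\varepsilon$, so it is a non-zero scalar $\kappa$. The map $\kappa^{-1}s$ is a mutation inducing $\Phi$. □

**Corollary 4.3.** *Let $\Theta$ be ordinary and $n\ge2$. Then $Aut\,End\,F\cong Mut\,F/K^*$ for a variety without 1, and $Aut\,End\,F\cong Mut\,F$ for a variety with 1. Here $K^*$ denotes the group of maps $a\mapsto ca$ with $c\ne0$.*

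*Proof.* The homomorphism $s\mapsto\Phi_s$ is onto by Theorems 4.1 and 4.2. If $s$ lies in its kernel, then $s(a)=\mu_as(x_1)=g(a)$ for a polynomial $g$ in one variable. Since $g(tx_1)=\sigma(t)g(x_1)$, the polynomial $g$ is homogeneous of some degree $d\ge1$. If $d>1$, then no value of the additive map $s$ has a non-zero linear term, contrary to surjectivity. So $s$ is multiplication by a scalar. In a variety with 1 this scalar equals 1. □

For the classical varieties the mutations are easy to list.

**Corollary 4.4.** *Let $K$ be any infinite field and $n\ge2$.*

1. *Let $\Theta$ be any variety of power-associative algebras which is commutative or anticommutative, for example a variety of Jordan or Malcev algebras with $char\,K\ne2$. Then all automorphisms of $End\,F$ are semi-inner.*
2. *Let $\Theta$ be any variety of alternative (in particular, associative) algebras in which $[x,[x,y]]$ is not an identity. Then every automorphism of $End\,F$ is induced by a semi-linear automorphism or a semi-linear anti-automorphism of $F$.*
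3. *If $F$ is the algebra of $n$ generic matrices of order at least 2, then $Aut\,End\,F$ is generated by the semi-inner automorphisms and one mirror automorphism.*
4. *If $F$ is a free Poisson algebra with 1 and $char\,K\ne2$, then every automorphism of $End\,F$ is induced by a semi-linear bijection $s$ with $s(ab)=s(a)s(b)$ and $s(\{a,b\})=\kappa\{s(a),s(b)\}$ for some $\kappa\in K^*$.*

*Proof.* All these varieties are ordinary, by Lemma 2.6 or by definition. So it suffices to consider a mutation $s$.

In case 1 we have $s(ab)=\kappa s(a)s(b)$, where we may take $\kappa\ne0$. Then $\kappa s$ is multiplicative and induces the same automorphism.

In case 2 we have $s(ab)=s(a)\circ s(b)$, where $a\circ b=\alpha ab+\beta ba$. So the product $\circ$ is alternative. By Artin's theorem, two elements of an alternative algebra generate an associative subalgebra [14, Chapter 2]. Computing in this subalgebra, we get
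$$0=(x_1\circ x_1)\circ x_2-x_1\circ(x_1\circ x_2)=\alpha\beta\,[x_1,[x_1,x_2]].$$
Hence $\alpha\beta=0$, and a scalar multiple of $s$ preserves or reverses products.

Case 3 follows from case 2. Indeed, $F$ is free in the variety generated by a full matrix algebra, and transposition shows that reversal of monomials is an anti-automorphism of $F$.

In case 4 the bilinear elements are spanned by the symmetric element $x_1x_2$ and the skew element $\{x_1,x_2\}$. So $s$ preserves each product up to a non-zero scalar. The scalar for the commutative product is 1, because $s(1)=1$. □

The description of automorphisms of the category follows from that of the semigroup.

**Corollary 4.5.** *Let $\Theta$ be ordinary and $\Phi\in Aut\,\Theta^0$. There are mutations $s_A:A\to\Phi(A)$, all with the same $\sigma$ and the same change of products, such that $\Phi(\nu)=s_B\nu s_A^{-1}$ for every morphism $\nu:A\to B$.*

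*Proof.* By Theorems 4.1 and 4.2, $\Phi$ and $\Phi^{-1}$ preserve every rank $n\ge2$. They preserve the initial object, and therefore they preserve rank one too. Let $\Phi(F(x))=F(x')$. For $a\in A$, let $\nu_a:F(x)\to A$ send $x$ to $a$, and put $s_A(a)=\Phi(\nu_a)(x')$. These maps are bijections and satisfy $s_B\nu=\Phi(\nu)s_A$.

Fix $A$ of rank 2 and a mutation $s:A\to\Phi(A)$ inducing $\Phi$ on $End\,A$. The bijection $ss_A^{-1}$ and its inverse commute with all endomorphisms of $\Phi(A)$. As in Corollary 4.3, they are given by polynomials $g$ and $g'$ in one variable, and $g(g'(x))=g'(g(x))=x$.

Thus $g$ defines a bijection of every algebra of $\Theta$, and these bijections commute with homomorphisms. Replacing each $s_B$ by $gs_B$, we obtain $s_A=s$. Any two elements of $B$ are the images of the generators of $A$ under some $\nu$. So the equalities of Definition 2.2 pass from $s_A$ to $s_B$. □

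We finish by showing that the exceptional automorphisms cannot be omitted from Theorem 4.1 over any field excluded in Lemma 2.6.

**Theorem 4.6.** *Let $K$ be an infinite algebraic extension of $\mathbb F_p$. There is a variety of algebras with one product over $K$ such that, for every $n\ge2$, some automorphism of $End\,F$ is not induced by a mutation.*

*Proof.* Let $\mathcal S$ be the set of all contiguous subwords of the words $RL^jR$, $j\ge1$, including the empty word. Consider the algebra $B$ with basis $\{z\}\cup\{[v]\mid v\in\mathcal S\}$ and multiplication
$$zz=[\varnothing],\qquad z[v]=[Lv],\qquad [v]z=[Rv],\qquad [v][v']=0,$$
where $[v]=0$ for $v\notin\mathcal S$. Let $\Theta$ be the variety generated by $B$. For $d\ge5$ put
$$w_d(x)=R_xL_x^{d-4}R_x(xx),$$
where $L_x$ and $R_x$ are the operators of left and right multiplication by $x$.

Let $J$ be the span of the elements $[v]$, and let $b\in tz+J$. On $J$ we have $L_b=tL_z$ and $R_b=tR_z$. The coefficient of $[\varnothing]$ in $bb\in J$ is $t^2$, and $RL^{d-4}Rv\in\mathcal S$ only when $v$ is empty. Hence
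$$w_d(b)=t^d\,[RL^{d-4}R].$$
This shows that $w_d\ne0$, that its values annihilate $B$, and that it vanishes on products. It is additive when $d$ is a power of $p$.

Every $t\in K$ satisfies $t^{p^{k!}}=t$ for all large $k$. So the series $W=\sum_{d\in\mathcal D}w_d$, where $\mathcal D=\{p^{k!}\mid k\ge3\}$, is admissible. By Proposition 2.4,
$$\Phi_W(tI)(x_1)=s_W(tx_1)=tx_1+\sum_{d\in\mathcal D}(t-t^d)\,w_d(x_1).$$
Since $K$ is infinite, the degrees of these polynomials are unbounded as $t$ varies.

On the other hand, let $s$ be a mutation, and let $a_d$ be the finitely many homogeneous components of $s^{-1}(x_1)$. Then
$$\Phi_s(tI)(x_1)=\sum_d\sigma(t)^ds(a_d),$$
and the degrees of these polynomials are bounded. Therefore $\Phi_W\ne\Phi_s$. □
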